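\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\diag}{\mathrm{diag}}
\begin{document}

\title{Exponential proliferation of stability in periodically forced H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parameter modulation of period $k$ is known to produce up to $k$ copies
of an attractor and of its isoperiodic stable structure (ISS). We prove
that in two dimensions the multiplication can be exponential in $k$. For
every invertible dissipative H\'enon map, a suitable protocol generates
$2^{\lfloor k/4\rfloor}$ coexisting stable orbits of period $k$, and none
generates more than $2^k$. In parameter space we obtain $2^{k/4-O(1)}$
copies of the shrimp, identical to any prescribed accuracy, which can be
overlapped or separated. These protocols are strong. At a homoclinic
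tangency, arbitrarily weak protocols still give a number of attractors
that grows faster than every power of $k$.
\end{abstract}
\maketitle

{\bf How many stable motions can be created by switching a parameter
cyclically among $k$ values? For the quadratic map the answer is at most
$k$, and simulations of the H\'enon map have also found a multiplication by
$k$. Here it is shown that the second dimension changes the law. A
dissipative planar map can be driven so that it folds a region of phase
space many times and then undoes the folds. A stable structure inserted
between these two stages is reproduced once on every branch, and four
additional steps of the protocol double the number of copies. All results
are analytical.}

\section{Introduction}
\label{introd}

The chaotic parameter regions of dissipative systems are interrupted by
islands of stable periodic motion, the isoperiodic stable structures
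(ISSs). The best known is the shrimp \cite{gallas,milnor,glt}. Since these
islands tell where a device operates regularly, it is natural to try to
multiply them. Manchein, da Silva and Beims \cite{source} found numerically
that a $k$-periodic modulation of the H\'enon map turns an ISS whose period
is a multiple of $k$ into $k$ copies, accompanied by $k$ attractors. They
reached $k=10$ and treated period two analytically. The same procedure has
been applied to quadratic maps \cite{quad}, ratchets \cite{ratchet,steer}
and Chua's circuit \cite{steer}. Related splittings were known in
population models \cite{henson,selgrade}. In these works the copies are
phases of one unforced motion, so their number is at most $k$.

In this work we keep the same forced map and replace the linear law by an
exponential one, both for attractors and for ISSs. We also prove a
superpolynomial law for arbitrarily weak forcing. The closest rigorous
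results concern homoclinic tangencies, which give infinitely many sinks
\cite{newhouse,bmp}, cascades of shrimps \cite{glt}, universal dynamics
\cite{gts,mints} and superexponential growth of the number of periodic
points \cite{kaloshin}. These theorems either let the period increase from
one sink to the next or perturb in an infinite-dimensional space of maps.
Here the period is $k$ and only $k$ additive constants are available. We
are not aware of an earlier superpolynomial bound in this setting.

Several of our tools adapt earlier ideas: approximation by compositions of
shears and H\'enon-like maps \cite{andersen,turaev}, degeneration of
polynomial automorphisms \cite{edo}, the anti-integrable limit
\cite{aubry}, rescaling near a tangency \cite{lalli}, and the creation of
high-order tangencies from quadratic ones \cite{gts}. What we add is the
copying construction and the control of the time it takes.

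Section \ref{rules} recalls why the known mechanism is linear.
Section \ref{2D} states the exponential proliferation of ISSs, and
Sec.~\ref{attr} counts attractors for strong and weak forcing. Structures
other than shrimps appear in Sec.~\ref{other}. Section \ref{ana} contains
the proofs and Sec.~\ref{concl} the conclusions.

\section{Rules for linear proliferation}
\label{rules}

The system studied in Ref.~\cite{source} is
\begin{equation}
x_{n+1}=a+F_n-x_n^2+b\,y_n,\qquad y_{n+1}=x_n,\qquad F_{n+k}=F_n .
\label{map}
\end{equation}
The sequence $F_n$ is the {\it protocol}. The composed map
$R_{a,b}:(x_0,y_0)\mapsto(x_k,y_k)$ has Jacobian $(-b)^k$. By a {\it sink}
of $R_{a,b}$ we mean a fixed point with both multipliers inside the unit
circle. Distinct sinks are distinct attractors of Eq.~(\ref{map}). An
arbitrarily small change of the protocol preserves them and makes $k$ its
minimal period. Their orbits then have minimal period $k$ too, since an
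orbit determines $F_n$.

Two standard facts serve as benchmarks.

{\bf (a)} For $b=0$ there are at most $k$ attracting cycles, whatever the
protocol. Indeed, a composition of $k$ quadratic polynomials has at most
$k$ critical values, and by Fatou's theorem every attracting cycle attracts
one of them \cite{milnorbook}.

{\bf (b)} The $k$th iterate of the unforced map divides a stable orbit of
period $p$ into $\gcd(p,k)$ cycles. By the implicit function theorem they
persist under weak forcing. Continuing one orbit therefore gives at most
$k$ attractors, with equality when $k$ divides $p$.

\section{Exponential proliferation in two dimensions}
\label{2D}

\subsection{Copies of a model family}

We describe an ISS by a model with parameters $\mu=(\mu_1,\mu_2)$,
\begin{equation}
H_\mu(u,v)=\bigl(G(u;\mu)-Jv,\;u\bigr),\qquad
G(u;\mu)=G_0(u;\mu_1)+\mu_2 ,
\label{model}
\end{equation}
where $G_0$ is any real polynomial.

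\begin{theorem}
\label{th1}
There is an integer $k_G$, depending only on $G$, with the following
property. Let $a_0\in\mathbb R$, $0<|b_0|<1$, $k\ge k_G$, $J=(-b_0)^k$ and
\[
N=2^{\lfloor (k-k_G)/4\rfloor}.
\]
Fix closed discs $B$ in the $(u,v)$ plane and $U$ in the $\mu$ plane, an
order $\ell\ge1$ and an accuracy $\eta>0$. Then there are distinct real
numbers $d_1,\dots,d_N$ such that, for every $\Delta\ge0$, one can find a
$k$-periodic protocol, constants $\alpha,\beta\ne0$, and invertible affine
maps $\Psi_1,\dots,\Psi_N$ with disjoint images $\Psi_i(B)$, for which
\begin{equation}
\bigl\|\Psi_i^{-1}\circ
R_{a_0+\alpha\mu_1,\;b_0+\beta(\mu_2-\Delta d_i)}\circ\Psi_i-H_\mu
\bigr\|_{C^\ell(B\times U)}<\eta,\qquad i=1,\dots,N .
\label{copies}
\end{equation}
\end{theorem}

One protocol serves all $N$ copies, and it stays fixed while $(a,b)$
varies. The copies thus lie in the ordinary parameter plane of the H\'enon
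map.

\subsection{Shrimp-like ISSs}

The shrimp has the normal form $G=\mu_2-(\mu_1-u^2)^2$ \cite{milnor,glt},
from which the model (\ref{model}) differs by the exponentially small term
$Jv$. Equation (\ref{copies}) controls derivatives in both states and
parameters. Hence any prescribed finite collection of hyperbolic cycles and
of compact arcs of nondegenerate bifurcation curves of the model is
reproduced $N$ times. The multipliers of these cycles agree as closely as
desired.

For $\Delta=0$ the $N$ shrimps overlap and their attractors coexist. For
large $\Delta$ the $N$ images of $U$ are disjoint, and each contains its
own copy of the part of the shrimp lying in $U$. So $\Delta$ plays the role
that the forcing intensity has in Ref.~\cite{source}.

\subsection{Origin of the copies}

Two forced steps can imitate any quadratic shear. The inverse of such a
shear is another one. Therefore $2m$ steps can perform $m$ iterations of a
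horseshoe, and $2m$ further steps can undo them, although time runs
forward. After the first stage the image of a horizontal segment crosses a
vertical line $2^m$ times. A single shear along that line acts in the same
way at all crossings. The second stage carries this action back to $2^m$
distinct places on the segment, and the dissipation is used to contract
towards the segment. For $b=0$ a fold cannot be undone, in agreement with
rule {\bf (a)}.

\section{Number of attractors and their basins}
\label{attr}

For given $(a,b)$ let $\mathcal N(k)$ be the largest number of sinks of
$R_{a,b}$ over all $k$-periodic protocols. Let $\mathcal N_F(k)$ be the
same maximum under the restriction $|F_n|<F$.

\begin{theorem}
\label{th2}
For all $a\in\mathbb R$, $0<|b|<1$ and $k\ge4$,
\[
2^{\lfloor k/4\rfloor}\le\mathcal N(k)\le 2^k .
\]
\end{theorem}

The lower bound exceeds $k$ for every $k\ge20$. For $k=100$ it gives more
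than $3\times10^7$ attractors, against $100$ from rules {\bf (a)} and
{\bf (b)}. The upper bound shows that exponential growth is the true order.

The protocols behind Theorems \ref{th1} and \ref{th2} have large amplitude.
For weak forcing some hypothesis on $(a,b)$ is necessary: summing
Eq.~(\ref{map}) over a period shows that there are no periodic orbits if
$a+F\le-(1-b)^2/4$. One tangency is sufficient.

\begin{theorem}
\label{th3}
Let $0<|b|<1$, and suppose that the unforced map has a saddle fixed point
with a homoclinic tangency of any order. Then, for every $F>0$,
\[
\lim_{k\to\infty}\frac{\ln\mathcal N_F(k)}{\ln k}=\infty .
\]
\end{theorem}

The conclusion extends to limits of such values of $a$ at fixed $b$,
because a small constant can be absorbed in the protocol. Arai and
Mischaikow \cite{arai} proved that such tangencies occur near
$(a,b)=(1.4,0.3)$, in the region explored in Ref.~\cite{source}.

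The multiplied basins were described as riddled in Ref.~\cite{source}. The
basin of a sink is open, so these basins, like ours, are not riddled in the
strict sense of Ref.~\cite{riddled}, however finely they are interlaced.

\section{Proliferation of other structures}
\label{other}

Theorem \ref{th1} is not tied to the shrimp. The cubic models
$G=\mu_2+\mu_1u\pm u^3$ give the saddle and spring areas. The model
$G=\mu_2-u^2$ gives the ordinary band-like window. In this last case the
proof yields $k_G=10$, hence $2^{\lfloor(k-10)/4\rfloor}$ shifted
bifurcation diagrams in place of the $k$ diagrams of Ref.~\cite{quad}.
Together with the shrimp, these are the four universal two-parameter
patterns listed in Ref.~\cite{glt}. Models of higher degree change $k_G$
but not the rate of one doubling per four steps.

\section{Analytical results}
\label{ana}

Products of maps denote compositions. With $p\wedge z=p_1z_2-p_2z_1$ we
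define
\[
Q_p(z)=z-(p\wedge z)^2p,\qquad V_g(x,y)=(x,\,y+g(x)),\qquad
h_P(x,y)=(P(x)-y,\,x).
\]
These maps preserve area. The shear $Q_p$ has inverse $Q_{-p}$ and commutes
with translations along $p$. For an invertible linear map $L$ one has
$LQ_pL^{-1}=Q_{p'}$, where $p'=|\det L|^{-2/3}Lp$.

A {\it word} is a finite composition of three kinds of factors: invertible
affine maps independent of $\mu$, of cost $0$; shears $Q_p$, of cost $1$;
and translations $z\mapsto z+l(\mu)q$, with $l$ a linear form and $q$ a
vector, of cost $4$. Costs are added. More generally, a family of maps has
{\it cost at most} $n$ if it is a limit of words that have its Jacobian and
cost at most $n$. In Secs.~\ref{sA}--\ref{sD} all limits concern
polynomials in $(z,\mu)$ of bounded degree. They mean convergence of
coefficients, which implies $C^\ell$ convergence on compact sets.

\subsection{Two forced steps give one shear}
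\label{sA}

Fix $a_0$, $0<|b_0|<1$ and $k\ge4$. Let $\mathcal C_k$ be the closure of
the set of families $\Psi^{-1}R_{a_0+\alpha\mu_1,b_0+\beta\mu_2}\Psi$, over
all protocols, invertible affine $\Psi$ and $\alpha,\beta\ne0$. This set is
invariant under affine conjugation and under rescaling of $\mu_1$ and
$\mu_2$.

\begin{lemma}
\label{l1}
Every family with Jacobian $J=(-b_0)^k$ and cost at most
$r=\lfloor k/2\rfloor$ belongs to $\mathcal C_k$.
\end{lemma}

{\it Proof.} Write $b=b_0$ and $\theta=|b|^{2/3}<1$.

{\it Moving frame.} Let $D$ be a matrix with $\det D=J$, and put
$w_n=\varepsilon^3(-b)^n$ with $\varepsilon>0$. Take vectors $e_n$ with
\begin{equation}
e_{n+1}\wedge e_n=w_n,\qquad e_{n+k}=JD^{-1}e_n .
\label{frame}
\end{equation}
Since $\det(JD^{-1})=J$, it suffices to impose the first relation for
$0\le n<k$. It gives $(e_{n+1}-be_{n-1})\wedge e_n=0$, so
\[
e_{n+1}=-2c_ne_n+be_{n-1},\qquad
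c_n=-\frac{e_{n+1}\wedge e_{n-1}}{2w_{n-1}},
\]
and $c_n$ is $k$-periodic. Choose the protocol
\[
F_n=c_{n+1}+c_n^2-bc_{n-1}-a_0+f_n ,
\]
with $k$-periodic constants $f_n$. Introduce $z_n$ by
$x_n=c_n+e_n\wedge z_n$ and $y_n=c_{n-1}+e_{n-1}\wedge z_n$. At the
parameters $(a_0+\alpha\mu_1,b+\beta\mu_2)$, Eq.~(\ref{map}) becomes
exactly
\begin{equation}
z_{n+1}=z_n+\bigl[f_n+\alpha\mu_1+\beta\mu_2y_n-(e_n\wedge z_n)^2\bigr]
\frac{e_n}{w_n}.
\label{step}
\end{equation}
Because $e_{n+k}\wedge z=e_n\wedge Dz$, the composed map reads
$z_0\mapsto Dz_k$.

{\it The limit $\varepsilon\to0$.} Take $p_0,\dots,p_{r-1}$ such that
consecutive members of the list $p_0,\dots,p_{r-1},D^{-1}p_0$ are
independent. This is a dense condition. Put
\[
e_{2j}=\varepsilon\theta^jp_j\quad(0\le j<r),\qquad
\alpha=\varepsilon^2,\qquad \beta=-2\theta^{-2}\varepsilon^3 .
\]
Let $k$ be even. Equation (\ref{frame}) determines each $e_{2j+1}$ as
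$\varepsilon^2$ times a fixed vector. With
$p_{-1}=\theta^{-2r}Dp_{r-1}$ we get
\[
c_{2j}=O(\varepsilon),\qquad
c_{2j-1}=-\frac{\theta^{2-j}}{2\varepsilon}\,p_j\wedge p_{j-1}.
\]
At odd steps the bracket in Eq.~(\ref{step}) is $f_n+O(\varepsilon^2)$,
while $e_n/w_n=O(\varepsilon^{-1})$. Only the term $f_n$ survives there.
Since $e_{2j}$ and $e_{2j+1}$ have fixed independent directions, $f_{2j}$
and $f_{2j+1}$ can produce any constant translation $v_j$. Steps $2j$ and
$2j+1$ together therefore converge to
\begin{equation}
W_j(z)=Q_{p_j}(z)+v_j+
\bigl[\theta^{-2j}\mu_1+\theta^{-3j}(p_j\wedge p_{j-1})\mu_2\bigr]p_j .
\label{slot}
\end{equation}

If $k$ is odd, two vectors must be placed between $e_{k-3}=\varepsilon E$
and $e_k=\varepsilon E'$. Take
\[
e_{k-2}=\varepsilon^{3/2}E+\varepsilon^2sE',\qquad
e_{k-1}=\varepsilon^{3/2}tE'+\varepsilon^2s'E .
\]
Equation (\ref{frame}) fixes $s$, $s'$ and $t-\varepsilon ss'$ as nonzero
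constants. The four affected $c_n$ are $O(\varepsilon^{-1/2})$, so steps
$k-2$ and $k-1$ are translations up to $O(\varepsilon^{1/2})$. The
constants $f_{k-3}$ and $f_{k-1}$ produce $v_{r-1}$, and Eq.~(\ref{slot})
holds with $p_{-1}=0$.

In both cases $DW_{r-1}\cdots W_0\in\mathcal C_k$. By continuity this holds
for all $p_j$, including zero.

{\it Placing the parameters.} Consider a word of Jacobian $J$ and cost at
most $r$. Move its linear parts to the left and conjugate by a translation.
It becomes a matrix $D$ times a sequence of shears and $\mu$-dependent
translations, each followed by a constant translation. Assign one factor
(\ref{slot}) to each shear, and set $p_j=0$ in unused factors. To each
translation by $l(\mu)q$ assign four consecutive factors, with
\[
(p_{j-1},p_j,p_{j+1},p_{j+2})=(M^{-1/2}q',\;Mp,\;0,\;-Mp)
\]
and $v_{j-1}=v_j=v_{j+1}=0$. Replace $(\mu_1,\mu_2)$ by
$(\mu_1/M,\mu_2/M^{3/2})$ everywhere. The two large shears cancel, and
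$W_{j+2}W_{j+1}W_j$ is exactly the translation by
\[
v_{j+2}+\bigl[\theta^{-2j}(1-\theta^{-4})\mu_1
+\theta^{-3j}(p\wedge q')\mu_2\bigr]p .
\]
By density we may assume that $q$ and the $\mu_1$ coefficient of $l$ are
nonzero. Choose $p$ parallel to $q$, and then $q'$, so that the second term
equals $l(\mu)q$. As $M\to\infty$, the factor $W_{j-1}$ tends to the
identity, and the $\mu$-dependence of all remaining factors is
$O(M^{-1/2})$. Hence the word lies in $\mathcal C_k$, and so do limits of
such words. \hfill$\square$

\subsection{Shears of higher degree}

\begin{lemma}
\label{l2}
For every polynomial $g(x;\mu)$, with any finite number of parameters,
$V_g$ has finite cost.
\end{lemma}

{\it Proof.} The polynomials with this property form a vector space, since
$V_fV_g=V_{f+g}$ and conjugation by $\diag(1,c)$ multiplies $g$ by $c$ at
no cost. The space contains $x^2$. It is invariant under
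$x\mapsto x+l(\mu)+c$, by conjugation with translations. The map
$K(x,y)=(x^2+\delta y,x)$ and its inverse have cost at most one, and
\[
K^{-1}V_{-\delta g/2}K(x,y)=
\Bigl(x-\frac{\delta g}{2},\;y+xg-\frac{\delta g^2}{4}\Bigr),
\]
where $g$ is evaluated at $x^2+\delta y$. Letting $\delta\to0$ shows that
the space is invariant under $g(x)\mapsto xg(x^2)$. It thus contains
$(x+l(\mu)+c)^n$ for arbitrarily large $n$ and all $l,c$. Expanding in $c$
and in the coefficients of $l$, we see that these powers span all
polynomials in $(x,\mu)$ of degree at most $n$. \hfill$\square$

\subsection{Crossings of a horseshoe}

\begin{lemma}
\label{l3}
Let $P_0$ have degree $d\ge2$ and $d$ distinct real roots. Put $P=AP_0$ and
$\Phi=(\Phi_1,\Phi_2)=h_P^m$. For all large $A$ and all $m\ge1$, the
function $\Phi_1$ has $d^m$ zeros on the $x$ axis, labelled by the
sequences $(\omega_0,\dots,\omega_{m-1})$ of roots of $P_0$. Their first
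$m$ iterates under $h_P$ stay in a fixed bounded set. At each zero the
gradient $\mathbf n=(n_1,n_2)$ of $\Phi_1$ satisfies
\[
n_1=\prod_{j=0}^{m-1}\bigl[AP_0'(\omega_j)+O(1)\bigr],\qquad
|n_2|\ge1,\qquad \frac{n_2}{n_1}=O(1/A),
\]
with constants independent of $m$.
\end{lemma}

{\it Proof.} A zero is a solution of $P_0(x_j)=(x_{j+1}+x_{j-1})/A$ for
$0\le j<m$, with $x_{-1}=x_m=0$. Invert $P_0$ near $\omega_j$. This gives a
contraction in the maximum norm, uniformly in $m$, and a solution
$x_j=\omega_j+O(1/A)$. Different sequences give different orbits, hence
different $x_0$. The gradient of $x_m$ with respect to $(x_j,x_{j-1})$ is
$(\nu_j,-\nu_{j+1})$, where
\[
\nu_{m+1}=0,\qquad\nu_m=1,\qquad\nu_j=P'(x_j)\nu_{j+1}-\nu_{j+2}.
\]
Backward induction gives $\nu_j/\nu_{j+1}=AP_0'(\omega_j)+O(1)$. The
estimates follow from $\mathbf n=(\nu_0,-\nu_1)$. \hfill$\square$

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}
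\label{sD}

By Lemma \ref{l2} we can choose an even $k_G\ge4$ such that $V_G$ has cost
at most $k_G/2$. For $G=\mu_2-u^2$ the cost is at most $1+4$, which gives
$k_G=10$. Put $m=\lfloor(k-k_G)/4\rfloor$, and apply Lemma \ref{l3} with
$P_0=x^2-1$. Call the zeros $z_i=(\xi_i,0)$, $i=1,\dots,2^m$. If $m=0$,
take $\Phi$ equal to the identity, with its single zero and
$\mathbf n=(1,0)$. Define
\[
g(u;\mu)=G(u;\mu)-(1+J)u,\qquad
g_\sigma(u;\mu)=\sigma(2A)^{-2m}g(u/\sigma;\mu),
\]
\[
D=\begin{pmatrix}1&1\\0&J\end{pmatrix},\qquad
E(x,y)=\Bigl(x+\sigma\Delta(t_0+t_1x),\;\frac{y}{1+\sigma\Delta t_1}\Bigr),
\]
with $t_0,t_1$ chosen below. The copying map is
\begin{equation}
W=D\,E\,\Phi^{-1}\,V_{g_\sigma}\,\Phi .
\label{word}
\end{equation}
It has Jacobian $J$. Linear terms and diagonal conjugations are free, so
its cost is at most $2m+k_G/2\le\lfloor k/2\rfloor$. By Lemma \ref{l1},
$W\in\mathcal C_k$.

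Fix $i$ and write $z=z_i+\sigma\zeta$. Then
$\Phi_1(z)/\sigma\to\mathbf n\cdot\zeta$ as $\sigma\to0$. Since $\Phi$
preserves area, the derivative of $\Phi^{-1}$ at $\Phi(z_i)$ sends $(0,1)$
to $\mathbf e=(-n_2,n_1)$. The matrix $D$ fixes the $x$ axis pointwise.
Hence $W$ converges, in the coordinate $\zeta$, to
\[
\zeta'=D\bigl[\zeta+(2A)^{-2m}g(\mathbf n\cdot\zeta;\mu)\,\mathbf e\bigr]
+\Delta(t_0+t_1\xi_i)(1,0).
\]
By Lemma \ref{l3}, the numbers
\[
\gamma_i=\frac{\mathbf n\cdot D\mathbf e}{(2A)^{2m}}
=\frac{n_1^2-(1-J)n_1n_2}{(2A)^{2m}}
\]
all tend to $1$ as $A\to\infty$. Put $s_i=(t_0+t_1\xi_i)n_1$ and
\[
u=\mathbf n\cdot\zeta,\qquad v=\mathbf n\cdot D^{-1}\zeta-\Delta s_i .
\]
We have $\mathbf n\cdot\mathbf e=0$ and $D=(1+J)I-JD^{-1}$. Thus
$\mathbf n\cdot D^{-1}\mathbf e\ne0$, so $(u,v)$ are affine coordinates.
The same two identities turn the limit map into
\begin{equation}
u'=(1+J)u-Jv+\gamma_i\bigl[g(u;\mu)+\Delta d_i\bigr],\qquad v'=u,
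\label{local}
\end{equation}
where $d_i=(1-J)s_i/\gamma_i$. Replacing $\mu_2$ by $\mu_2-\Delta d_i$
gives
\[
u'=G(u;\mu)-Jv+(\gamma_i-1)\,g(u;\mu).
\]

We now fix the constants in order. First take $A$ so large that all
$|\gamma_i-1|<1$ and the last term has $C^\ell$ norm below $\eta/3$ on
$B\times U$. Each $d_i$ is a nonzero multiple of $t_0+t_1\xi_i$, and the
$\xi_i$ are distinct. So the $d_i$ are distinct linear forms in
$(t_0,t_1)$, and we choose a point where their values are distinct. Given
$\Delta$, take $\sigma$ so small that the $N$ images of $B$ are disjoint
and the error in Eq.~(\ref{local}) is below $\eta/3$ on all the shifted
parameter discs. Finally use $W\in\mathcal C_k$ to choose a protocol with
error below $\eta/3$ in each of these $N$ charts. This proves
Theorem \ref{th1}.

For Theorem \ref{th2} repeat the construction with $G\equiv0$, $\Delta=0$
and $m=\lfloor k/4\rfloor$. Now $V_{g_\sigma}$ is linear, so the word
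(\ref{word}) costs at most $2m$. The map (\ref{local}) is linear, with
determinant $J$ and trace $(1-\gamma_i)(1+J)$. Its fixed point is a sink
because $|J|<1$ and $|1-\gamma_i|<1$. Sinks persist under small $C^1$
errors, so $\mathcal N(k)\ge2^m$.

Conversely, a fixed point of $R_{a,b}$ solves $k$ quadratic equations for
$x_0,\dots,x_{k-1}$. A sink has no multiplier equal to $1$, so it is an
isolated complex solution. By B\'ezout's theorem there are at most $2^k$ of
these. \hfill$\square$

\subsection{Proof of Theorem \ref{th3}}

Under weak forcing each H\'enon-like factor will require a long passage
near the saddle, and these times grow geometrically along a composition.
The key point is that their growth rate is bounded independently of the
degree $d$ of the factors, while the number of branches is $d^m$.

\subsubsection{Loops at the saddle}

Let $x_n$ be the orbit of tangency and $(\psi_n,\psi_{n-1})$ its common
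tangent vector, so that $\psi_{n+1}=-2x_n\psi_n+b\psi_{n-1}$. The ratio
$\psi_{n+1}/\psi_n$ tends to the unstable multiplier as $n\to-\infty$ and
to the stable one as $n\to+\infty$. Choose $\lambda_u$ and
$\lambda_s=-b/\lambda_u$ close to these multipliers, such that
\[
\rho_*=\chi_s/\chi_u,\qquad \chi_u=\ln|\lambda_u|,\qquad
\chi_s=-\ln|\lambda_s|,
\]
is irrational. Since $|b|<1$, we have $\rho_*>1$.

Take $n_0$ large. Redefine $\psi_n$ for $|n|>n_0$ by continuing it
geometrically, with ratio $\lambda_u$ on the left and $\lambda_s$ on the
right. Set $c_n=x_n$ for $|n|<n_0$, and otherwise
\begin{equation}
c_n=\frac{b\psi_{n-1}-\psi_{n+1}}{2\psi_n}.
\label{cn}
\end{equation}
These choices make $\sup_n|c_n-x_n|$ as small as we wish. So $c_n$ is an
orbit for the forcing
\begin{equation}
F_n=c_{n+1}+c_n^2-bc_{n-1}-a,
\label{Fn}
\end{equation}
with $\sup_n|F_n|<F$, and $\psi_n$ solves its variational equation.

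For $|n|>n_0$ we have $c_n=c_*=-(\lambda_u+\lambda_s)/2$. Both tails
therefore use one H\'enon map $\Lambda$, with a saddle $O=(c_*,c_*)$ of
multipliers $\lambda_u,\lambda_s$. Sternberg's theorem \cite{sternberg}
gives a $C^\infty$ linearization near $O$ if neither multiplier equals
$\lambda_u^i\lambda_s^j$ with $i,j\ge0$ and $i+j\ge2$. This holds because
$\rho_*$ is irrational. We use coordinates $(X,Y)$ in which
$\Lambda=\diag(\lambda_u,\lambda_s)$.

A {\it loop} is a finite composition of steps with $|F_n|<F$ that fixes
$O$. Its length is the number of steps. The map $\Lambda$ is a loop, and
loops can be composed. We consider the following property.

\medskip\noindent
$(\mathrm P_d)$ {\it There is a smooth family of loops $\Gamma_\phi$ of a
common length, with $\phi$ near $0\in\mathbb R^d$, such that the first
component of $\Gamma_\phi(X,0)$ is
$\phi_1X+\dots+\phi_dX^d+O(X^{d+1})$.}
\medskip

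The steps $|n|\le n_0+1$ form a loop that sends the unstable direction to
the stable one. We can make this tangency quadratic. Parametrize the
images of the unstable manifold by $c_n+t\psi_n+t^2\vartheta_n+O(t^3)$.
Then $\vartheta_{n+1}=-2c_n\vartheta_n+b\vartheta_{n-1}-\psi_n^2$, so the
quantity $\Omega_n=\vartheta_{n+1}\psi_n-\psi_{n+1}\vartheta_n$ obeys
\[
\Omega_n=-b\,\Omega_{n-1}-\psi_n^3 .
\]
Change the single value $\psi_{n_0-1}$ slightly. Recompute
$c_{n_0-2},c_{n_0-1},c_{n_0}$ from Eq.~(\ref{cn}) and the forcing from
Eq.~(\ref{Fn}). The outgoing tangent vector is unchanged, but the outgoing
$\Omega_n$ changes, and with it the curvature. We may thus assume that this
curvature differs from that of the stable manifold.

Next vary only $c_{n_0-1}$, by an amount $t$, again using Eq.~(\ref{Fn}).
This adds the transverse vector $(-2t\psi_{n_0-1},0)$ to
$(\psi_{n_0},\psi_{n_0-1})$. The outgoing direction therefore turns at a
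nonzero rate. We have proved $(\mathrm P_1)$, with a nonzero coefficient of
$X^2$ at $\phi=0$.

\subsubsection{Chains of loops and their length}

Assume $(\mathrm P_d)$ and write
\[
\Gamma_\phi(X,Y)=\Bigl(\sum_{i=1}^d\phi_iX^i+X^{d+1}r_1+Yf,\;\;
Xg+Yr_2\Bigr),
\]
with smooth functions $f,g,r_1,r_2$ of $(X,Y,\phi)$. The values $f_0,g_0$
of $f,g$ at zero do not vanish, since $\Gamma_0$ is a diffeomorphism. Fix
$\kappa>1$ and a large $s_0$. Define scales
\[
\sigma_0=e^{-s_0},\qquad\tau_0=\sigma_0^\kappa,\qquad
\sigma_{j+1}=-f_0\lambda_u^{T_j}\tau_j,\qquad
\tau_{j+1}=g_0\lambda_s^{T_j}\sigma_j .
\]
With $s_j=-\ln|\sigma_j|$ and $t_j=-\ln|\tau_j|$ we have
\[
t_{j+1}-\kappa s_{j+1}=s_j-\kappa t_j+(\chi_s+\kappa\chi_u)T_j
+\mathrm{const}.
\]
Choose each integer $T_j$ so that the left side has modulus at most
$\chi_s+\kappa\chi_u$. Then $|\tau_j|$ is comparable to
$|\sigma_j|^\kappa$, uniformly in $j$ and $s_0$, and
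\[
T_j=\frac{\kappa^2-1}{\chi_s+\kappa\chi_u}\,s_j+O(1),\qquad
s_{j+1}=\rho s_j+O(1),\qquad
\rho=\frac{\kappa\chi_s+\chi_u}{\chi_s+\kappa\chi_u}.
\]
For every $\kappa>1$ one has $1<\rho<\rho_*$. For large $s_0$ it follows
that
\begin{equation}
0<T_j\le Cs_j,\qquad s_j\le s_{j+1}\le\rho_*s_j .
\label{times}
\end{equation}

Given $P(x)=\sum_{i=1}^dP_ix^i$, put $\phi_i=-f_0\tau_j\sigma_j^{-i}P_i$
and $L_j=\diag(\sigma_j,\tau_j)$. Substitution gives
\begin{equation}
L_{j+1}^{-1}\Lambda^{T_j}\Gamma_\phi L_j(x,y)=
\Bigl(P(x)-\frac{f}{f_0}y-\frac{\sigma_j^{d+1}r_1}{f_0\tau_j}x^{d+1},\;\;
\frac{g}{g_0}x+\frac{\tau_jr_2}{g_0\sigma_j}y\Bigr).
\label{gate}
\end{equation}
During the passage $\Lambda^{T_j}$, $|X|$ increases to $O(\sigma_{j+1})$
and $|Y|$ decreases from $O(\sigma_j)$. The orbit thus stays in the
linearizing chart. The scales and times do not depend on $P$. We use
Eq.~(\ref{gate}) in two cases.

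(i) Let $\kappa=d+\frac12$. The arguments $X,Y,\phi$ are linear in
$(x,y,P)$ with coefficients $O(|\sigma_j|^{1/2})$. The ratios
$\sigma_j^{d+1}/\tau_j$ and $\tau_j/\sigma_j$ obey the same bound. Hence
the map (\ref{gate}) equals $h_P+O(e^{-s_0/2})$. This holds uniformly in
$j$, in any fixed $C^\ell$ norm on compact sets of $(x,y,P)$.

(ii) Let $d=1$ and $\kappa=2$, with the quadratic tangency found above. For
fixed $j$, along a subsequence of $s_0\to\infty$, the map (\ref{gate})
converges in the same sense to $h_{P+\omega_jx^2}$. Here $\omega_j\ne0$ is
independent of $P$.

\subsubsection{Property $(\mathrm P_d)$ for every $d$}

Consider a smooth family of maps with $d$ parameters. Take the Taylor
coefficients of orders $1,\dots,d$ of its first component along the $x$
axis. Suppose that they vanish at some parameter, with nonzero Jacobian
with respect to the parameters. This condition survives small $C^{d+1}$
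errors and diagonal rescalings of input and output. For a family of loops
it implies $(\mathrm P_d)$, by the inverse function theorem.

By (ii), rescaled loops approximate
$h_{qx+\omega_1x^2}h_{px+\omega_0x^2}$. Its first two coefficients are
$pq-1$ and $q\omega_0+\omega_1p^2$. They vanish at
$p^3=-\omega_0/\omega_1$, $q=1/p$, where their Jacobian with respect to
$(p,q)$ is $3q\omega_0\ne0$. This proves $(\mathrm P_2)$.

For general $d$ we use the identities
\begin{equation}
h_0^4=\mathrm{id},\qquad V_P=h_0^3h_{-P},\qquad
h_P^{-1}=h_0^3h_{-P}h_0^3,\qquad
h_{tx}h_{x/t}h_{tx}=\diag(-t,-1/t).
\label{ident}
\end{equation}
By Lemma \ref{l2}, the family $h_P=h_0V_{-P}$ with
$P=\sum_{i=1}^d\mu_ix^i$ is approximated by words $W_\mu$ of Jacobian one.
After moving their linear parts to the left, all factors preserve area.
The rotation $h_0$ and the vertical shears of degree at most two generate
$SL_2(\mathbb R)$, all translations and all $Q_p$. By Eq.~(\ref{ident}),
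$W_\mu$ is therefore a product of maps $h_S$, with $\deg S\le2$ and
coefficients polynomial in $\mu$.

Recenter these factors along the orbit of the origin. This replaces each
$S(x)$ by $S(x_j+x)-S(x_j)$, which vanishes at zero. The product becomes
$W_\mu-W_\mu(0)$, which is still close to $h_P$. By $(\mathrm P_2)$ and
(i), rescaled loops approximate it in $C^{d+1}$, jointly in states and
parameters. The Taylor coefficients of $h_P$ are $\mu_1,\dots,\mu_d$, so
$(\mathrm P_d)$ follows.

\subsubsection{Counting the sinks}

Fix $d\ge2$. From now on constants may depend on $d$ and $F$, but not on
$m$ or $s_0$. Apply Lemma \ref{l3} with $P_0=x(x-1)\cdots(x-d+1)$ and a
fixed large $A$. At each of the $d^m$ zeros,
$1\le|n_2|\le|n_1|/2\le e^{Cm}$. The product $n_1n_2$ has a common sign at
half of them or more, and we call those zeros $z_i$. Choose $\delta$ of
that sign, with $|\delta|=1/\max_i|n_1n_2|$. Then
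\[
e^{-Cm}\le q_i:=\delta n_1n_2\le1 .
\]
The map
\[
R_*=\diag(1,0)\,\Phi^{-1}V_{\delta x}\Phi
\]
fixes each $z_i$. Its derivative there has first row
$(1-q_i,\,-q_in_2/n_1)$ and second row zero. For the maximum norm, the norm
of this derivative is at most $1-q_i/2$.

By Eq.~(\ref{ident}), $\Phi^{-1}V_{\delta x}\Phi$ is a product of $8m+4$
maps $h_S$, with $S(0)=0$, $\deg S\le d$ and bounded coefficients. We
realize them by (i) and reserve three more factors, so that the chain has
$r=8m+7$ factors.

It remains to return from the scales $L_r$ to $L_0$. Let $T$ be either the
least integer with $|\lambda_u^T\sigma_r|\ge\sigma_0$, or the next integer.
Then $0\le T\le Cs_r$ and
\[
L_0^{-1}\Lambda^TL_r=\diag(\gamma,\gamma'),\qquad
1\le|\gamma|<\lambda_u^2,\qquad
|\gamma'|\le|\tau_r/\tau_0|\le Ce^{-\kappa(\rho-1)s_0}.
\]
The number $\gamma$ depends only on the scales. We can therefore use the
three reserved factors to produce $\diag(1/\gamma,\gamma)$, by
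Eq.~(\ref{ident}). The two choices of $T$ give two loops, of lengths $k_m$
and $k_m+1$.

We compare these loops with $R_*$ in the coordinates $L_0$. The orbit of
$z_i$ through the $r$ ideal factors stays in a fixed bounded set, since
$V_{\delta x}$ fixes $\Phi(z_i)$ and $\Phi^{-1}$ retraces the orbit. Near
that set the factors have uniformly bounded first and second derivatives.
By the chain rule, the following holds within distance $e^{-Cm}$ of $z_i$
once $s_0/m$ is large. The second derivatives of $R_*$ are at most
$e^{Cm}$, and both loops differ from $R_*$ in $C^1$ by at most
$e^{Cm-cs_0}$, for some $c>0$.

Take $C_1$ so large that the derivative of $R_*$ has norm at most
$1-q_i/3$ on the square $B_i$ of half-side $e^{-C_1m}$ centered at $z_i$.
These squares are disjoint, because $R_*$ contracts each to its own
center. Then take $s_0=C_2m$, with $C_2$ so large that the $C^1$ error is
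below $q_ie^{-C_1m}/12$ for all $i$. Both loops map every $B_i$ into its
interior, with derivative of norm at most $1-q_i/4$. By Eq.~(\ref{times}),
\[
k_m\le Cm\,\rho_*^{\,8m+7}.
\]

Every $k\ge k_m^2$ is a sum of terms equal to $k_m$ or $k_m+1$.
Concatenating the two loops accordingly gives a $k$-periodic protocol with
$|F_n|<F$. Its composed map contracts each $B_i$ into itself and so has a
sink there. Thus $\mathcal N_F(k)\ge d^m/2$ for all $k\ge k_m^2$, and
\[
\liminf_{k\to\infty}\frac{\ln\mathcal N_F(k)}{\ln k}\ge
\frac{\ln d}{16\ln\rho_*}.
\]
The number $\rho_*$ was fixed before $d$, and $d$ is arbitrary. This proves
Theorem \ref{th3}. \hfill$\square$

\section{Conclusions}
\label{concl}

A modulation of period $k$ can multiply stable motions in the plane far
more than $k$ times. For the H\'enon map with $0<|b|<1$ we have proved
three properties.
{\bf (1)} The maximal number of coexisting stable orbits of period $k$ lies
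between $2^{\lfloor k/4\rfloor}$ and $2^k$, whereas it is at most $k$ for
$b=0$.
{\bf (2)} A single protocol produces $2^{\lfloor(k-k_G)/4\rfloor}$ nearly
identical copies of the shrimp, or of any model (\ref{model}), overlapping
or separated in the $(a,b)$ plane.
{\bf (3)} At a homoclinic tangency, arbitrarily weak forcing gives a number
of attractors that eventually exceeds every power of $k$.

These results concern the number of structures. The protocols are finely
tuned and the copies are small, and we claim no gain in total stable area
or in tolerance to noise. Under weak forcing each sink has an open
stability domain around $(a,b)$, but we have not determined its shape. The
exact exponential rate in {\bf (1)} remains open, as does the question of
whether weak forcing can reach exponential growth.

\end{document}
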